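\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}

\begin{document}
\title{A short proof of the $L^1$-stability of periodic stationary solutions of scalar convection-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Le Blanc's theorem: on the line, periodic stationary solutions of scalar convection-diffusion equations attract in $L^1$ their perturbations of zero mass. One energy estimate shows that such a perturbation, however large, is square integrable in space and time. Since mass spreads at most linearly in time, the theorem then follows from the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

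This note concerns the equation
\begin{equation}\label{eq}
\partial_tu+\partial_x(f(u,x))=\partial_x^2u,\qquad t>0,\ x\in\R,
\end{equation}
with a flux $f\in\mathcal C^2(\R,\mathcal C^1(\R))$ of period $L$ in $x$. Under suitable growth conditions, Dalibard \cite{D06} constructed for each $p\in\R$ a periodic stationary solution $w_p$ of average $p$. Because mass is conserved, $w_p$ can only attract in $L^1$ those perturbations which lie in
$$L^1_0(\R)=\Big\{b\in L^1(\R):\int_\R b=0\Big\}.$$

For a flux independent of $x$, the $w_p$ are constants. Their stability is due to Freist\"uhler and Serre \cite{FS}, and to Serre \cite{Serre} in several dimensions. The periodic case, left open in \cite{D08}, was settled by Le Blanc. Her standing hypotheses \cite[Theorem 3]{LB} include
\begin{equation}\label{lip}
M:=\sup_{\R\times\R}|\partial_uf|<\infty,
\end{equation}
and under them she proves the following.

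\begin{theorem}[{\cite[Theorem 2]{LB}}]\label{LB}
If $p\in\R$ and $b\in L^1_0(\R)\cap L^\infty(\R)$, then the solution $u$ of \eqref{eq} with initial value $w_p+b$ satisfies $\|u(t)-w_p\|_1\to0$ as $t\to\infty$.
\end{theorem}

She also notes \cite[Remarks 1]{LB} that \eqref{lip} can be dropped when the initial value lies between two periodic stationary solutions.

We know of two proofs. The one in \cite{LB} has four parts. An entropy built from the whole family $(w_p)$, together with Nash's inequality, gives the decay of $v=u-w_p$ in $L^2$. A weighted energy estimate bounds the primitive $V$ of $v$ in $L^2$, provided $\|b\|_1$ is small. Matano's theorem on the lap number \cite{Matano} converts the resulting decay of $\|V\|_\infty$ into decay of $\|v\|_1$. Finally, an induction removes the smallness condition.

The second proof, by Dalibard \cite{D11}, uses self-similar variables, a two-scale expansion, compactness in weighted spaces and arguments from dynamical systems. It asks more of the flux, but it works in every dimension and also describes perturbations of nonzero mass.

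We prove the following statement, which contains Theorem \ref{LB} and the variant just mentioned (see Remark \ref{trunc}).

\begin{theorem}\label{main}
Let $w$ be an $L$-periodic stationary solution of \eqref{eq}, let $b\in L^1_0(\R)\cap L^\infty(\R)$, and let $u\in L^\infty_{loc}([0,\infty),L^\infty(\R))$ solve \eqref{eq} with $u(0)=w+b$. Assume either that \eqref{lip} holds or that $u$ is bounded. Then
$$\lim_{t\to\infty}\|u(t)-w\|_1=0.$$
\end{theorem}

The proof rests on two estimates for $v=u-w$, valid when $b$ has compact support:
$$\int_0^\infty\|v(t)\|_2^2\,dt<\infty,\qquad \|v(t)\|_1\leq C\sqrt t\,\|v(t)\|_2+Ce^{-t}.$$
Since $1/t$ is not integrable at infinity, they force the nonincreasing function $\|v(t)\|_1$ to tend to zero. No dispersion inequality, lap number, smallness condition or compactness argument is needed, and $w$ is the only stationary solution involved. Apart from standard facts about the linear heat equation, everything we use is proved below.

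Several ingredients are borrowed. The reduction to compact support and the energy estimate on the primitive come from \cite{FS,LB}. Our weight solves the same equation as the weight of \cite[Lemma 2]{LB}. Absorbing a quadratic gradient term by an exponential of the unknown is the classical device behind the Hopf--Cole transformation \cite{Hopf,Cole}; here it leads us to replace $V^2$ by $\cosh(\lambda V)-1$. The $L^1$ estimate of Section \ref{semigroup} is a standard viscous form of Kru\v{z}kov's \cite{K}. What appears to be new is the observation that the dissipation term of the energy estimate, which is discarded in \cite{LB}, is enough to conclude.

Section \ref{stationary} gives a formula for the weight. Section \ref{semigroup} constructs the semigroup and proves the $L^1$ estimate. Theorem \ref{main} is proved in Section \ref{proof}, and Section \ref{persp} discusses the scope of the argument.

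\section{Stationary solutions and a periodic weight}\label{stationary}

The existence result of \cite{D06}, as recalled in \cite[Theorem 3]{LB}, reads as follows in dimension one. If \eqref{lip} holds and $\partial_xf$ grows at most polynomially in $u$, then for each $p\in\R$ equation \eqref{eq} has exactly one $L$-periodic stationary solution $w_p$ of average $p$. This only serves to define $w_p$ in Theorem \ref{LB}; we shall not use it.

From now on $w$ is any $L$-periodic stationary solution. It is of class $\mathcal C^2$, since $w'-f(w,x)$ is constant. We set
$$a(x)=\partial_uf(w(x),x),$$
a continuous $L$-periodic function.

\begin{lemma}\label{weight}
There are a positive $L$-periodic function $\theta\in\mathcal C^1(\R)$ and a constant $c$ such that $\theta'+a\theta=c$.
\end{lemma}

\begin{proof}
Take
$$\theta(x)=\int_x^{x+L}\exp\Big(\int_x^ya\Big)\,dy,\qquad c=\exp\Big(\int_0^La\Big)-1,$$
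and differentiate.
\end{proof}

\section{The nonlinear semigroup}\label{semigroup}

The material of this section is classical. We assume \eqref{lip}, except in Remark \ref{trunc}.

\subsection{Construction of the semigroup}

Let $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. In the class $L^\infty_{loc}([0,\infty),L^\infty(\R))$, the Cauchy problem for \eqref{eq} is equivalent to
\begin{equation}\label{duhamel}
u(t)=G_t*u_0-\int_0^t\partial_xG_{t-s}*f(u(s),\cdot)\,ds.
\end{equation}
As $\|\partial_xG_t\|_1=(\pi t)^{-1/2}$, the right-hand side is a contraction of $L^\infty((0,T)\times\R)$ when $2M\sqrt{T/\pi}<1$. This condition does not involve $u_0$. Hence every $u_0\in L^\infty(\R)$ gives a unique global solution $u(t)=S^tu_0$, which is continuous from $[0,\infty)$ to $L^1_{loc}(\R)$.

We recall the interior regularity of the heat equation \cite{LSU}. Let $h\in L^q_{loc}$ with $3<q<\infty$. If $(\partial_t-\partial_x^2)\phi=\partial_xh$, then $\partial_x\phi\in L^q_{loc}$. If $(\partial_t-\partial_x^2)\phi=h$, then $\partial_t\phi,\partial_x^2\phi\in L^q_{loc}$, and $\phi,\partial_x\phi$ are continuous. Applying these two facts in turn to \eqref{eq}, we see that, for $t>0$, $u$ and $\partial_xu$ are continuous and $\partial_tu,\partial_x^2u\in L^q_{loc}$. This justifies the chain rules below.

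\subsection{Propagation inequality}

\begin{proposition}\label{prop}
Let $u_0,\tilde u_0\in L^\infty(\R)$ and $z(t)=S^tu_0-S^t\tilde u_0$. The following hold for all $t\geq0$.
\begin{enumerate}[i)]
\item \emph{Comparison:} if $z(0)\leq0$, then $z(t)\leq0$.
\item \emph{Contraction:} $\|z(t)\|_1\leq\|z(s)\|_1$ for $0\leq s\leq t$.
\item \emph{Propagation:} for all $\mu,R>0$,
$$\int_{|x|>R}|z(t,x)|\,dx\leq4e^{\mu((M+\mu)t-R)}\int_\R e^{\mu|x|}|z(0,x)|\,dx.$$
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\partial_tz+\partial_xh=\partial_x^2z$, where $h$ is the difference of the two fluxes, so that $|h|\leq M|z|$. For $\delta>0$, the function $j(r)=\frac12(r+\sqrt{r^2+\delta^2})$ is convex and satisfies $r^2j''(r)\leq\delta$. Therefore
$$\partial_tj(z)+\partial_x(j'(z)h)-\partial_x^2j(z)=j''(z)\big(h\,\partial_xz-(\partial_xz)^2\big)\leq\tfrac14j''(z)h^2\leq\tfrac14M^2\delta.$$
Letting $\delta\to0$ gives $\partial_tz^++\partial_x(\mathbf 1_{z>0}h)\leq\partial_x^2z^+$ in the sense of distributions.

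Fix $y\in\R$ and test this inequality against $\varphi_y(x)=1/\cosh(\mu(x-y))$. This is allowed because $z$ is bounded on bounded time intervals, while $\varphi_y$ and its derivatives decay exponentially. Since $|\varphi_y'|\leq\mu\varphi_y$ and $\varphi_y''\leq\mu^2\varphi_y$, Gronwall's lemma gives
$$\int_\R\varphi_y\,z^+(t)\leq e^{\mu(M+\mu)t}\int_\R\varphi_y\,z^+(0),$$
which proves i). Exchanging $u_0$ and $\tilde u_0$ and adding, we get
\begin{equation}\label{weighted}
\int_\R\varphi_y\,|z(t)|\leq e^{\mu(M+\mu)t}\int_\R\varphi_y\,|z(0)|.
\end{equation}
As $\mu\to0$, monotone convergence yields ii) for $s=0$, and hence for every $s$ by the semigroup property.

For iii), integrate \eqref{weighted} over $\{|y|>R\}$ with respect to $\mu\,dy$. The resulting weight $\mu\int_{|y|>R}\varphi_y(x)\,dy$ is at least $\int_0^\infty dr/\cosh r\geq1$ when $|x|>R$. It is at most $4e^{\mu(|x|-R)}$ everywhere, because $\varphi_y(x)\leq2e^{\mu(|x|-|y|)}$.
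\end{proof}

\begin{remark}\label{trunc}
Suppose that \eqref{lip} fails. Finitely many bounded solutions remain solutions when $f$ is replaced by $\chi(u)f(u,x)$, where $\chi\in\mathcal C_c^\infty(\R)$ equals $1$ near their ranges, and this new flux satisfies \eqref{lip}. So it is enough to prove Theorem \ref{main} under \eqref{lip}.

The same truncation, on each interval $[0,T]$, shows that i) holds without \eqref{lip}. A solution which starts between two periodic stationary solutions is therefore bounded, and Theorem \ref{main} applies to it.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof}

There are four steps: (1) we reduce to a compactly supported perturbation; (2) we introduce its primitive; (3) we prove the energy estimate; (4) we apply the Cauchy--Schwarz inequality.

\begin{proof}
(1) By Remark \ref{trunc} we may assume \eqref{lip}. The functions
$$b_n=b\,\mathbf 1_{[-n,n]}-\Big(\int_{-n}^nb\Big)\mathbf 1_{[0,1]}$$
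are bounded, have compact support and zero mass, and tend to $b$ in $L^1$. By contraction,
$$\|S^t(w+b)-w\|_1\leq\|b-b_n\|_1+\|S^t(w+b_n)-w\|_1.$$
So we may assume that $b$ has compact support. As $b$ has zero mass, the function $B(x)=\int_{-\infty}^xb$ then has compact support too.

\medskip\noindent
(2) Set $v=u-w$ and $g=f(u,x)-f(w,x)$. By contraction, $\|v(t)\|_1$ is nonincreasing and at most $\|b\|_1$. There is a constant $K\geq0$ such that
\begin{equation}\label{taylor}
|g|\leq M|v|,\qquad|g-av|\leq Kv^2.
\end{equation}
Indeed, the second bound is Taylor's formula where $|v|\leq1$, and elsewhere $|g-av|\leq2M|v|\leq2Mv^2$. Define
$$V(t)=G_t*B-\int_0^tG_{t-s}*g(s)\,ds.$$
This function is continuous on $[0,\infty)\times\R$, with $V(0)=B$. Its definition, and \eqref{duhamel} applied to $u$ and to $w$, give
\begin{equation}\label{eqV}
\partial_tV+g=\partial_x^2V,\qquad\partial_xV=v.
\end{equation}
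These equations hold classically for $t>0$, since $v$, $\partial_xv$ and $g$ are continuous there. Moreover $\|V(t)\|_1\leq\|B\|_1+Mt\|b\|_1$. Thus $V(t)$ and its derivative are both integrable, whence
\begin{equation}\label{limV}
\lim_{x\to\pm\infty}V(t,x)=0,\qquad|V(t,x)|\leq\|v(t)\|_1\leq\|b\|_1.
\end{equation}

\medskip\noindent
(3) Let $\lambda=K+1$ and $Z=\cosh(\lambda V)-1\geq0$. From \eqref{eqV}, \eqref{taylor} and $|\sinh|\leq\cosh$, we obtain
\begin{align*}
\partial_tZ+a\,\partial_xZ-\partial_x^2Z&=\lambda\sinh(\lambda V)\,(av-g)-\lambda^2\cosh(\lambda V)\,v^2\\
&\leq\lambda(K-\lambda)\cosh(\lambda V)\,v^2\leq-v^2.
\end{align*}
Multiply by the weight of Lemma \ref{weight}. Since $a\theta=c-\theta'$, the result is
$$\partial_t(\theta Z)+\theta v^2\leq\partial_xJ,\qquad J=\theta\,\partial_xZ-cZ=\lambda\theta\sinh(\lambda V)\,v-cZ.$$
Integrate over $(0,T)\times(-R,R)$ and use $Z(T)\geq0$:
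$$\int_0^T\!\!\int_{-R}^R\theta v^2\leq\int_\R\theta\,\big(\cosh(\lambda B)-1\big)+\int_0^T\big(J(t,R)-J(t,-R)\big)\,dt.$$
The first term on the right is finite, because $B$ has compact support. On $(0,T)\times\R$ the functions $\theta$ and $v$ are bounded, so by \eqref{limV} the flux $J$ is bounded and tends to $0$ as $x\to\pm\infty$ for each $t$. By dominated convergence, the last term tends to $0$ as $R\to\infty$. We then let $T\to\infty$. Since $\inf\theta>0$, we find
\begin{equation}\label{energy}
\int_0^\infty\|v(t)\|_2^2\,dt<\infty.
\end{equation}

\medskip\noindent
(4) Take $R=(M+2)t$. Apply the Cauchy--Schwarz inequality on $[-R,R]$, and Proposition \ref{prop} iii) with $\mu=1$ outside this interval:
$$\|v(t)\|_1\leq\sqrt{2(M+2)t}\;\|v(t)\|_2+4e^{-t}\int_\R e^{|x|}|b(x)|\,dx.$$
The left-hand side decreases to a limit $\ell\geq0$. If $\ell$ were positive, we would have
$$\|v(t)\|_2^2\geq\frac{\ell^2}{8(M+2)\,t}$$
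for all large $t$, contradicting \eqref{energy}. Hence $\ell=0$.
\end{proof}

\section{Perspectives}\label{persp}

The periodicity of $w$ served only to produce the weight. Theorem \ref{main} remains true for every bounded stationary solution $w$ such that $\theta'+a\theta=c$ has, for some constant $c$, a solution with $\inf\theta>0$. Such a $\theta$ may be unbounded, so the boundary term in step (3) must be checked again. Gronwall's lemma gives $\theta(x)=O(e^{(M+1)|x|})$. On the other hand, \eqref{limV} and Proposition \ref{prop} iii) with $\mu=M+2$ give
$$|V(t,x)|\leq\int_{|y|>|x|}|v(t,y)|\,dy=O(e^{-(M+2)|x|}),$$
uniformly for $t\leq T$. Hence $J(t,\pm R)\to0$ uniformly for $t\leq T$, and the rest of the proof is unchanged.

For example, let $f$ be independent of $x$, and let $w$ be a viscous shock profile, in the frame where it is stationary. Then $w''=aw'$, and $w'$ is bounded and never vanishes. So we can take $\theta=1/|w'|$ and $c=0$; weights built from the profile are classical in this setting \cite{MN}. Solutions are bounded, by comparison with constants. The same proof therefore gives the theorem of Freist\"uhler and Serre \cite{FS} on the $L^1$-stability of viscous shocks, for perturbations in $L^1_0(\R)\cap L^\infty(\R)$.

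The argument does not extend as it stands to dimensions $d\geq2$. There is no scalar primitive there, and step (4) would only bound $\|v(t)\|_2^2$ from below by a multiple of $t^{-d}$, which is integrable at infinity. For that case we refer to \cite{D11}.

\end{document}
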